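\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\GL}{GL}

\title{An unbounded gap between linear and non-linear index codes from magic squares}
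\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the best rate of a linear index code is not bounded by any function of the optimal broadcast rate. For all $\eps>0$ and $\kappa>0$, we give an undirected graph which has a non-linear index code of rate less than $2+\eps$, whereas every linear index code, over any field and of any block length, has rate more than $\kappa$. The lower bound extends to all codes given by homomorphisms of finite abelian groups, and the constant $2$ is optimal. The graphs come from orthogonality of idempotent matrices over $\F_2$ and $\F_3$. The lower bound comes from common eigenbases of tensor products of Pauli matrices and of their analogues modulo odd primes.
\end{abstract}

\section{Introduction}

Index coding goes back to Birk and Kol \cite{BK}. A sender holds one message for each vertex of a graph $G$. At each vertex there is a receiver who wants the message of that vertex and already knows the messages of its neighbors. The sender has to serve all receivers with one broadcast. The infimum of the length of the broadcast divided by the length of a message is the \emph{broadcast rate} $\beta(G)$, see \cite{AHLSW}.

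Most known index codes are linear. We write $\lambda_{\F}(G)$ for the best rate of a code whose messages are vectors of arbitrary length over a field $\F$ and whose encoder is linear. This parameter is also known as the fractional Haemers bound \cite{BC}. Bar-Yossef, Birk, Jayram and Kol \cite{BBJK} conjectured that linear codes are optimal for one-bit messages, and much work since then has asked how far from optimal linear codes can be. Lubetzky and Stav \cite{LS} refuted the conjecture by combining codes of different characteristics. For messages of arbitrary length, and more general patterns of side information, El Rouayheb, Sprintson and Georghiades \cite{ESG} obtained a gap from the network of Dougherty, Freiling and Zeger \cite{DFZ}. Blasiak, Kleinberg and Lubetzky \cite{BKL2} obtained a polynomial gap, and a small directed example is given in \cite{SSA}. The strongest separation we know of is implicit in \cite{LS}. The inequality used there remains true for vector messages \cite{BC}, and it yields graphs on $n$ vertices with $\beta(G)\leq\exp(O(\sqrt{\log n\log\log n}))$ and $\lambda_{\F}(G)\geq\sqrt{n}$ for every field $\F$.

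In these constructions, the gap only becomes large when the rate of the non-linear code does, and the lower bound for linear codes is at most quasi-polynomial in this rate. There are instances with bounded broadcast rate for which clique covers or codes with one-bit messages perform arbitrarily badly \cite{AHLSW,BKL1}, but the good codes for those instances are themselves linear. To the best of our knowledge, the following problem has therefore remained open: is there a function $f$ such that $\inf_{\F}\lambda_{\F}(G)\leq f(\beta(G))$ for all graphs $G$? It is known that $\beta(G)\leq 2$ implies $\lambda_{\F}(G)\leq 2$, see \cite{BKL1}.

In this article, we show that there is no such function, and that the failure starts immediately above $2$. For all $\eps>0$ and $\kappa>0$, Theorem \ref{thmmain} gives an explicit graph $G$ with
\begin{align*}
\beta(G)<2+\eps \qquad\text{and}\qquad \lambda_{\F}(G)>\kappa \quad\text{for every field } \F.
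\end{align*}
The lower bound also holds for every code whose encoder is a homomorphism of finite abelian groups. This includes linear codes over finite rings and modules.

Our starting point is the idea behind Schmidt's quantum isomorphic strongly regular graphs \cite{Schmidt}. He splits the orthogonality graph $G_{E_8}$ of the $E_8$ lines into $15$ cliques, each of which is the common eigenbasis of a commuting family of tensor Pauli matrices. These bases make $G_{E_8}$ quantum isomorphic to a graph with an independent set of size $15$, although its own independence number is $8$. The same bases show that $\lambda_{\F}(G_{E_8})=15$ whenever $\chr\F\neq2$, while $\lambda_{\F_2}(G_{E_8})\leq9$, see Example \ref{exE8}. The numbers $9$ and $15$ were first compared by Leung, Man\v{c}inska, Matthews, Ozols and Roy \cite{LMMOR}, and a link between quantum strategies and $\lambda_{\F}$ in characteristic zero is due to Li and Zuiddam \cite{LZ}. We add two steps. First, we place copies of the Mermin--Peres magic square, or of its recent analogues modulo odd primes \cite{DDZ}, on a system of lines. This replaces $15$ by an arbitrary number and $9$ by a constant. Second, we bring the constant down to $2+\eps$ by applying the first step repeatedly, each time on a small part of the messages.

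We also determine how strongly the linear rate can depend on the characteristic when it is of the order of the number $n$ of vertices. For every finite non-empty set of primes, there is a graph whose linear rate is more than $(\frac12-\eps)n$ in these characteristics and less than $\eps n$ in all others. The constant $\frac12$ is optimal.

Section \ref{secprelim} contains the background on index codes and magic squares. In Section \ref{secidem}, we introduce the orthogonality graph of idempotent matrices over $\F_p$ and carry out the two steps above. In Section \ref{secnonlinear}, we combine different primes to obtain the separations.

\section{Preliminaries}\label{secprelim}

All graphs are finite, undirected and without loops or multiple edges. We write $V(G)$ for the vertex set and $\overline{G}$ for the complement of $G$, and we let $[r]=\{1,\dots,r\}$. A \emph{homomorphism} of graphs is a map between the vertex sets that sends edges to edges. The rank of a matrix over an integral domain is its rank over the field of fractions.

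\begin{definition}
An \emph{index code} for $G$ is a map $\cE:\Sigma^{V(G)}\to\Omega$ such that for every vertex $v$, the message $x_v$ is determined by $\cE(x)$ and the messages $x_w$ of the neighbors $w$ of $v$.
\begin{itemize}
\item[(i)] If $\Sigma$ and $\Omega$ are finite and $|\Sigma|\geq2$, the \emph{rate} of the code is $\log|\Omega|/\log|\Sigma|$. The infimum of all rates is $\beta(G)$. The code is \emph{additive} if $\Sigma$ and $\Omega$ are finite abelian groups and $\cE$ is a group homomorphism.
\item[(ii)] Let $\F$ be any field. The code is \emph{$\F$-linear} of rate $b/a$ if $\Sigma=\F^a$ with $a\geq 1$, $\Omega=\F^b$ and $\cE$ is linear. The infimum of these rates is $\lambda_{\F}(G)$.
\end{itemize}
\end{definition}

A code for $G$ gives a code of the same rate for every induced subgraph, by fixing the other messages. If we fix them to be zero, then additive and linear codes stay additive and linear, respectively.

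\begin{definition}
A block matrix $M=(M_{vw})_{v,w\in V(G)}$ with $D\times D$ blocks \emph{fits} $G$ if $M_{vv}=I_D$ for all $v$ and $M_{vw}=0$ for all distinct, non-adjacent $v,w$. We call $D$ the \emph{block size}.
\end{definition}

A fitting matrix gives a code for $G$ and an obstruction to codes for $\overline{G}$. Over fields, this is well known \cite{Haemers,BBJK,LS,BC}. We include the proof, since we need other coefficients as well.

\begin{lemma}\label{lemfit}
Let $G$ be a graph on $n$ vertices and $\Lambda$ a principal ideal domain. Suppose that a matrix $M$ over $\Lambda$ with block size $D$ and rank $\rho$ fits $G$.
\begin{itemize}
\item[(i)] If $\F$ is a field admitting a unital ring homomorphism $\Lambda\to\F$, then $\lambda_{\F}(G)\leq\rho/D$ and $\lambda_{\F}(\overline{G})\geq nD/\rho$.
\item[(ii)] If $\Lambda=\Z[1/p]$ for a prime $p$, then every additive code for $\overline{G}$ with $|\Sigma|$ coprime to $p$ has rate at least $nD/\rho$.
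\end{itemize}
\end{lemma}

\begin{proof}
The columns of $M$ generate a free $\Lambda$-module of rank $\rho$. Hence $M=ST$ for an $nD\times\rho$ matrix $S$ and a $\rho\times nD$ matrix $T$ over $\Lambda$. Given $x\in(\F^D)^{V(G)}$, broadcast $Tx\in\F^\rho$. The receiver $v$ can compute $(Mx)_v$, which is the sum of $x_v$ and terms depending only on the messages of its neighbors in $G$. Thus $\lambda_{\F}(G)\leq\rho/D$.

Now let $\cE$ be a code for $\overline{G}$ as in (i) or (ii). In case (ii), we replace $\Omega$ by the image of $\cE$, whose order is coprime to $p$. In both cases, $\Sigma$ and $\Omega$ are then $\Lambda$-modules and $\cE(x)=\sum_w\cE_w(x_w)$ with $\Lambda$-linear maps $\cE_w$. Define
\begin{align*}
\Psi:\Sigma^{V(G)\times[D]}\to\Omega^\rho,\qquad \Psi(z)_i=\sum_{w,k}T_{i,(w,k)}\,\cE_w(z_{w,k}).
\end{align*}
Assume $\Psi(z)=0$ and fix $(v,j)$. Multiplying by the row $(v,j)$ of $S$ gives $\cE(x)=0$, where $x_w=\sum_k(M_{vw})_{jk}z_{w,k}$. We have $x_v=z_{v,j}$, and $x_w=0$ for all neighbors $w$ of $v$ in $\overline{G}$. The receiver $v$ cannot distinguish $x$ from $0$, so $z_{v,j}=0$. Therefore $\Psi$ is injective. Comparing dimensions in case (i) and cardinalities in case (ii) gives the lower bounds.
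\end{proof}

\begin{example}\label{exE8}
Choose one root of squared length $2$ on each of the $120$ lines of the $E_8$ root system. Two of them are adjacent in $G_{E_8}$ if they are orthogonal, and otherwise their inner product is $\pm1$. The matrix $(\frac12\langle x,y\rangle)_{x,y}$ consists of the changes of basis between the $15$ Pauli eigenbases of \cite{Schmidt}. It has entries in $\Z[1/2]$, has rank $8$ and fits $\overline{G}_{E_8}$. So $\lambda_{\F}(G_{E_8})\geq15$ if $\chr\F\neq2$. Equality holds, because we can broadcast the sum of the messages in each of the $15$ cliques. On the other hand, the matrix $(1+\langle x,y\rangle)_{x,y}$ over $\F_2$ fits $G_{E_8}$ and has rank at most $9$, compare \cite{Peeters,LMMOR}.
\end{example}

We will take our commuting families from the following arrays.

\begin{definition}\label{defmagic}
Let $p$ be a prime. A \emph{magic square modulo $p$} consists of a finite group $\Gamma$, a central element $J$ of order $p$ and an array $(h_{ab})_{a,b\in[k]}$ in $\Gamma$ such that
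\begin{itemize}
\item[(i)] $h_{ab}^p=1$ for all $a,b$, and entries in a common row or column commute,
\item[(ii)] the product of each column is $1$,
\item[(iii)] the product of each row lies in $\langle J\rangle$, and the product of all row products is $J$.
\end{itemize}
\end{definition}

\begin{example}\label{exmagic}
For $p=2$, let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $Y=XZ$ and $J=-I\otimes I$. The square of Mermin and Peres \cite{Mermin,Peres} is
\begin{align*}
\begin{pmatrix}
X\otimes I& I\otimes Z& X\otimes Z\\
I\otimes X& Z\otimes I& Z\otimes X\\
X\otimes X& Z\otimes Z& -Y\otimes Y
\end{pmatrix}.
\end{align*}
For $p=3$, let $\Gamma$ consist of the symbols $[f]_u$, where $f=f(x,y)$ is a function $\F_3^2\to\F_3$ and $u\in\F_3^2$. The product is $[f]_u[f']_{u'}=[f+f'(\,\cdot\,+u)]_{u+u'}$, and $J=[1]_{00}$. With $w=(x+1)(y+1)$ and a dot for the identity, the rectangle of \cite[Section 2]{DDZ} reads
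{\footnotesize
\begin{align*}
\setlength{\arraycolsep}{4pt}
\begin{pmatrix}
[0]_{10}&[0]_{01}&[0]_{22}&\cdot&\cdot&\cdot\\
{}[y^2]_{20}&\cdot&\cdot&[xy-x]_{01}&[-w-y^2]_{12}&\cdot\\
\cdot&[x^2]_{02}&\cdot&\cdot&[-w-x^2]_{21}&[xy-y]_{10}\\
\cdot&\cdot&[1-(x-y)^2]_{11}&[x^2-x-xy]_{02}&\cdot&[y^2-y-xy]_{20}\\
{}[-y^2]_{00}&[-x^2]_{00}&[(x-y)^2-1]_{00}&[-x^2]_{00}&[(x+y)^2-1]_{00}&[-y^2]_{00}
\end{pmatrix}.
\end{align*}}%
Its entries satisfy (i). The last row has product $J$, and all other rows and all columns have product $1$. Adding a row of identities gives a magic square modulo $3$.
\end{example}

These two squares suffice for Theorem \ref{thmmain}. For the other primes, we use a result of van Dobben de Bruyn, van Dobben de Bruyn and Zeman. As explained in \cite{DDZ}, the first examples for small odd primes are due to van Dobben de Bruyn and Roberson, and finite-dimensional operator solutions for all moduli were found independently by Ciardo and by Frembs \cite{Frembs}.

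\begin{theorem}[{\cite[Theorem 1.3 and its proof]{DDZ}}]\label{thmDDZ}
For every prime $p$, there are a linear system $Ax=z$ over $\F_p$ without a solution, a finite group $\Gamma$ with a central element $J$ of order $p$, and elements $\gamma_j\in\Gamma$ with $\gamma_j^p=1$, such that for every row $a$, the $\gamma_j$ with $A_{aj}\neq0$ commute and $\prod_j\gamma_j^{A_{aj}}=J^{z_a}$.
\end{theorem}

\begin{cor}\label{cormagic}
There is a magic square modulo every prime.
\end{cor}

\begin{proof}
Take the system of Theorem \ref{thmDDZ} and delete the zero columns of $A$. Since there is no solution, we find a vector $y$ with $y^TA=0$ and $y^Tz=1$. For each column $j$, choose a row $\pi(j)$ with $A_{\pi(j)j}\neq0$. For rows $a,b$, put
\begin{align*}
h_{ab}=\prod_{j:\,\pi(j)=b}\gamma_j^{\,y_aA_{aj}}.
\end{align*}
All non-trivial factors of $h_{ab}$ belong to variables occurring both in equation $a$ and in equation $b$. This gives Definition \ref{defmagic} (i). The column products are $1$ because $y^TA=0$, and the product of row $a$ is $J^{y_az_a}$.
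\end{proof}

\section{Linear rates of graphs of idempotents}\label{secidem}

Throughout this section, we fix a prime $p$ and a magic square $(h_{ab})_{a,b\in[k]}$ modulo $p$. We put
\begin{align*}
\Lambda=\Z[1/p],\qquad q=2k,\qquad c=q^2.
\end{align*}
We define a family of graphs whose complements have good codes in characteristic $p$. Then we construct matrices of small rank over $\Lambda$ that fit these graphs.

\subsection{The orthogonality graph of idempotent matrices}

\begin{definition}
Let $1\leq d\leq N/2$. The vertices of the graph $H_p(N,d)$ are the matrices $P\in M_N(\F_p)$ with $P^2=P$ and $\rank P=d$. Two vertices $P,Q$ are adjacent if $PQ=QP=0$.
\end{definition}

Graphs of this kind are the universal targets when linear codes are described by graph homomorphisms, compare \cite{Peeters,ES,BC}. The next lemma reflects this.

\begin{lemma}\label{lemcharp}
The complement of $H_p(N,d)$ is fitted by a matrix over $\F_p$ with block size $d$ and rank at most $N$.
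\end{lemma}

\begin{proof}
Write each vertex as $P=T_PS_P$, where $T_P$ is an $N\times d$ matrix, $S_P$ is a $d\times N$ matrix and $S_PT_P=I_d$. If $PQ=0$, then $S_PT_Q=S_PPQT_Q=0$. Thus $(S_PT_Q)_{P,Q}$ is as required.
\end{proof}

\begin{lemma}\label{lemhom}
If $N\geq jN'$ and $d\leq jd'$ for a positive integer $j$, then there is a homomorphism $H_p(N',d')\to H_p(N,d)$.
\end{lemma}

\begin{proof}
For a vertex $P$, let $P'=(P\otimes I_j)\oplus0\in M_N(\F_p)$. Choose an idempotent $P''$ of rank $d$ with $P''P'=P'P''=P''$. If $PQ=0$, then $P''Q''=P''P'Q'Q''=0$.
\end{proof}

For $0\leq t\leq d$, let $\cO_t$ be the set of pairs $(P,Q)$ of vertices of $H_p(N,d)$ with $PQ=QP$ and $\rank(PQ)=t$. Then $\cO_0$ consists of the adjacent pairs and $\cO_d$ consists of the pairs $(P,P)$. The group $\GL_N=\GL_N(\F_p)$ acts on the graph by $g\cdot P=gPg^{-1}$. It is transitive on each $\cO_t$, since a pair in $\cO_t$ is determined by its four joint eigenspaces, which decompose $\F_p^N$ and have dimensions $t$, $d-t$, $d-t$ and $N-2d+t$.

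We will move from $\cO_0$ to $\cO_d$ in several steps, using the following notion.

\begin{definition}
A \emph{witness of type $t$} and \emph{size $r$} for $H_p(N,d)$ is a matrix $M\in M_r(\Lambda)$ together with \emph{labels} $(P_i,Q_i)\in\cO_t$ for $i\in[r]$, not necessarily distinct, such that for all $i,j\in[r]$
\begin{align*}
(M-I)_{ij}\neq0\quad\Longrightarrow\quad P_i\text{ and }Q_j\text{ are adjacent}.
\end{align*}
Its \emph{density} is $\rank(M)/r$.
\end{definition}

The $1\times1$ zero matrix, labelled by any adjacent pair, is a witness of type $0$ and density $0$. In a witness of type $d$, each label is a single vertex $P_i=Q_i$, and $M_{ii}=1$ because there are no loops. A homomorphism $H_p(N',d')\to H_p(N,d)$ turns a witness of type $d'$ into a witness of type $d$ with the same matrix.

\begin{lemma}\label{lemsym}
Suppose that $H_p(N,d)$ has a witness of type $t$, size $u$ and density $\eta$.
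\begin{itemize}
\item[(i)] For every $(P,Q)\in\cO_t$, there is a witness of type $t$ and density $\eta$ with index set $\GL_N\times[u]$, in which $(g,i)$ has the label $(g\cdot P,g\cdot Q)$.
\item[(ii)] If $t=d$, then $H_p(N,d)$ is fitted by a matrix over $\Lambda$ with some block size $D$ and rank $\eta nD$, where $n$ is the number of vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the witness and $(P_i,Q_i)$ its labels. By transitivity, there are $g_i\in\GL_N$ with $(g_i\cdot P,g_i\cdot Q)=(P_i,Q_i)$. For each $g'\in\GL_N$, take a copy of $M$ with labels $(g'\cdot P_i,g'\cdot Q_i)$. The direct sum of these copies is a witness of type $t$ and density $\eta$. Giving the index $i$ of the copy $g'$ the name $(g'g_i,i)$ proves (i).

For (ii), apply (i) to a pair $(P,P)$. Every vertex then occurs the same number $D$ of times as a label. Group the indices by their labels. The resulting block matrix agrees with the identity outside the blocks of adjacent pairs, so it fits the graph.
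\end{proof}

\subsection{Many eigenbases from one magic square}

Let $m\geq2$. We now construct $m$ commuting families, which take the place of the $15$ stabilizer subgroups in \cite{Schmidt}. They are indexed by a system of lines. This system was suggested by the graphs with many induced matchings of linear size in \cite{FLNRRS}, but we use no result about them.

\begin{definition}
A \emph{point} is a vector $x=(x_0,x_1,\dots,x_m)\in(\Z/q\Z)^{m+1}$. We represent $x_0$ by an element of $[2k]$. Let $R$ be the set of points with $x_0\leq k$ and $C$ the set of points with $x_0>k$. For $i\in[m]$, let $\Pi_i=\{x\,|\,x_i=0\}$, and let $v_i$ be the point with entry $0$ in position $i$ and entry $1$ in all other positions. We denote by $\cL_i$ the set of cosets of $\langle v_i\rangle$ contained in $\Pi_i$. The elements of $\cL=\bigcup_i\cL_i$ are called \emph{lines}.
\end{definition}

Each $\cL_i$ consists of $s=q^{m-1}$ disjoint lines, and there are $cs$ points. A line contains exactly one point for each value of $x_0$. So its points in $R$ correspond to the rows of the magic square, and its points in $C$ to the columns. Moreover,
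\begin{align}\label{eqmeet}
|\ell\cap\Pi_j|=1\qquad\text{for }\ell\in\cL_i\text{ and }j\neq i.
\end{align}
In particular, the sets $\cL_i$ are disjoint, and distinct lines share at most one point.

Let $\zeta=e^{2\pi\mathrm{i}/p}$. Inducing the character $J\mapsto\zeta$ from $\langle J\rangle$ to $\Gamma$ gives a free $\Lambda[\zeta]$-module $W$ of rank $|\Gamma|/p$, on which $\Gamma$ acts with $J$ acting as $\zeta$. Let $\cW=\bigotimes_{\ell\in\cL}W$, where the tensor product is over $\Lambda[\zeta]$. For $a\in R$ and $b\in C$, we define an operator $G_{ab}$ on $\cW$. If $a$ and $b$ lie on a line $\ell$, then $G_{ab}$ acts as $h_{a_0,b_0-k}$ on the tensor leg $\ell$ and as the identity on the other legs. If there is no such line, then $G_{ab}=I$. Operators $G_{ab}$ with the same $a$ commute, and so do those with the same $b$. We can therefore put
\begin{align*}
A_{\ell b}=\prod_{a\in\ell\cap R}G_{ab},\qquad B_{a\ell}=\prod_{b\in\ell\cap C}G_{ab}\qquad(\ell\in\cL,\ a\in R,\ b\in C).
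\end{align*}
The $p$-th power of each of these operators is the identity.

\begin{lemma}\label{lemoperators}
\begin{itemize}
\item[(i)] For each $i\in[m]$, the operators in $\cF_i=\{A_{\ell b},B_{a\ell}\,|\,\ell\in\cL_i,\,a\in R,\,b\in C\}$ commute.
\item[(ii)] For all $\ell,\ell'\in\cL$, we have
\begin{align}\label{eqanomaly}
\prod_{a\in\ell\cap R}B_{a\ell'}=\zeta^{\delta_{\ell\ell'}}\prod_{b\in\ell'\cap C}A_{\ell b}.
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
The operators in $\cF_i$ are elementary tensors, so for (i) it suffices to look at one leg $\mu\in\cL$. First let $\mu\in\cL_i$. Each $\ell\in\cL_i$ is equal to $\mu$ or disjoint from it. Thus the component of $A_{\ell b}$ or $B_{a\ell}$ on the leg $\mu$ is the identity, the product of a complete column or the product of a complete row. All of these are scalars. Now let $\mu\notin\cL_i$. By \eqref{eqmeet}, we have $\mu\cap\Pi_i=\{z\}$ for a point $z$, and so $\mu\cap\ell\subseteq\{z\}$ for all $\ell\in\cL_i$. If $z\in R$, then every $B_{a\ell}$ acts trivially on the leg $\mu$, and every $A_{\ell b}$ acts trivially or by an entry in the row corresponding to $z$. These entries commute. If $z\in C$, the same holds with $A$ and $B$ exchanged and the row replaced by a column.

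For (ii), note that both products in \eqref{eqanomaly} consist of the operators $G_{ab}$ with $a\in\ell\cap R$ and $b\in\ell'\cap C$, in different orders. If $\ell=\ell'$, these operators form a complete magic square on the leg $\ell$. The product on the left is then $\zeta I$, and the product on the right is $I$. If $\ell\neq\ell'$, then every line $\mu$ differs from one of them and meets it in at most one point. Hence the operators acting on the leg $\mu$ belong to a single row or a single column. So all the operators commute, and the two products agree.
\end{proof}

The next lemma turns the eigenvalues of these families into idempotents over $\F_p$. The witness is the matrix of all changes of basis, as in Example \ref{exE8}.

\begin{lemma}\label{lembase}
Let $m\geq2$ and $s=q^{m-1}$. Then $H_p(cs,s)$ has a witness of type $s$ and density $1/m$.
\end{lemma}

\begin{proof}
If $A^p=I$, then the idempotents $\frac1p\sum_{j=0}^{p-1}\zeta^{-ej}A^j$, $e\in\F_p$, decompose $\cW$ into eigenspaces of $A$. By Lemma \ref{lemoperators} (i), the module $\cW$ is therefore the direct sum of the joint eigenspaces of $\cF_i$. Since $\cW$ is free of some finite rank $r_0$ over the principal ideal domain $\Lambda$, each joint eigenspace has a $\Lambda$-basis. Together, these form a $\Lambda$-basis $\cB_i$ of $\cW$.

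Our index set is the disjoint union of $\cB_1,\dots,\cB_m$. For $f\in\cB_i$ and $f'\in\cB_j$, let $M_{ff'}\in\Lambda$ be the coefficient of $f$ when $f'$ is expanded in the basis $\cB_i$. The matrix $M$ has size $mr_0$, and its $m$ diagonal blocks are identity matrices. It factors through $\cW$, so its rank is $r_0$.

It remains to define the labels. Let $U_i\in\F_p^{\cL_i\times R}$ and $U_i'\in\F_p^{C\times\cL_i}$ be the incidence matrices between the lines in $\cL_i$ and the points in $R$ and $C$, respectively. For $f\in\cB_i$, define $\varphi_f\in\F_p^{\cL_i\times C}$ and $\psi_f\in\F_p^{R\times\cL_i}$ by
\begin{align*}
A_{\ell b}f=\zeta^{(\varphi_f)_{\ell b}}f,\qquad B_{a\ell}f=\zeta^{(\psi_f)_{a\ell}}f,
\end{align*}
and put
\begin{align*}
S_f=\begin{pmatrix}U_i&-\varphi_f\end{pmatrix},\qquad T_f=\begin{pmatrix}\psi_f\\U_i'\end{pmatrix},\qquad E_f=T_fS_f\in M_{cs}(\F_p).
\end{align*}
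For $f\in\cB_i$, $f'\in\cB_j$, $\ell\in\cL_i$ and $\ell'\in\cL_j$, we have
\begin{align}\label{eqST}
(S_fT_{f'})_{\ell\ell'}=\sum_{a\in\ell\cap R}(\psi_{f'})_{a\ell'}-\sum_{b\in\ell'\cap C}(\varphi_f)_{\ell b}.
\end{align}
Applying \eqref{eqanomaly} with $\ell,\ell'\in\cL_i$ to the vector $f$ shows $S_fT_f=I_s$. Hence $E_f$ is an idempotent of rank $s$, and we take it as the label of $f$.

Suppose that $(M-I)_{ff'}\neq0$ for $f\in\cB_i$ and $f'\in\cB_j$. Then $i\neq j$. Let $\ell\in\cL_i$ and $\ell'\in\cL_j$. By \eqref{eqanomaly}, the operator
\begin{align*}
O=\prod_{a\in\ell\cap R}B_{a\ell'}=\prod_{b\in\ell'\cap C}A_{\ell b}
\end{align*}
is both a product of elements of $\cF_j$ and a product of elements of $\cF_i$. So $f'$ is an eigenvector of $O$, and each eigenspace of $O$ is a sum of joint eigenspaces of $\cF_i$. Since $f$ occurs in the expansion of $f'$, the vectors $f$ and $f'$ have the same eigenvalue under $O$. This says that \eqref{eqST} vanishes, so $S_fT_{f'}=0$. The same argument, applied to the operator $\prod_{a\in\ell'\cap R}B_{a\ell}=\prod_{b\in\ell\cap C}A_{\ell'b}$, gives $S_{f'}T_f=0$. We conclude that $E_fE_{f'}=E_{f'}E_f=0$.
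\end{proof}

\subsection{Idempotents of almost half rank}

The idempotents in Lemma \ref{lembase} have relative rank $1/c$. To get close to $1/2$, we use them in a small direct summand only. This creates non-zero entries at non-adjacent pairs, which we cancel with a witness of smaller type.

\begin{lemma}\label{lemstep}
Let $s,K\geq1$, $N=(2K+c)s$, $d=Ks$ and $0\leq t\leq d-s$. Suppose that $H_p(cs,s)$ has a witness of type $s$, size $r$ and density $\alpha$, and that $H_p(N,d)$ has a witness of type $t$ and density $\eta$. Then $H_p(N,d)$ has a witness of type $t+s$ and density at most $\alpha+r\eta$.
\end{lemma}

\begin{proof}
Let $M$ be the first witness, with labels $E_1,\dots,E_r$, and let $u$ be the size of the second. Choose diagonal idempotents $P',Q'\in M_{2d}(\F_p)$ of rank $d-s$ with $\rank(P'Q')=t$. Then
\begin{align*}
P_i=P'\oplus E_i,\qquad Q_i=Q'\oplus E_i\qquad(i\in[r])
\end{align*}
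are vertices of $H_p(N,d)$ with $(P_i,Q_i)\in\cO_{t+s}$. If $i\neq j$ and $M_{ij}\neq0$, then $E_iE_j=E_jE_i=0$ and thus $(P_i,Q_j)\in\cO_t$. For such $i,j$, Lemma \ref{lemsym} (i) gives a witness $M^{(ij)}$ of type $t$ and density $\eta$ with index set $\Delta=\GL_N\times[u]$, in which $(g,l)$ has the label $(g\cdot P_i,g\cdot Q_j)$.

Define a matrix $L$ with index set $[r]\times\Delta$ by its blocks
\begin{align*}
L_{ij}=\begin{cases}I&\text{if }i=j,\\ M_{ij}\,(I-M^{(ij)})&\text{if }i\neq j\text{ and }M_{ij}\neq0,\\ 0&\text{otherwise.}\end{cases}
\end{align*}
Give the index $(i,g,l)$ the label $(g\cdot P_i,g\cdot Q_i)\in\cO_{t+s}$. Suppose that $L-I$ has a non-zero entry in row $(i,g,l)$ and column $(j,g',l')$. Then $i\neq j$, $M_{ij}\neq 0$, and $M^{(ij)}-I$ has a non-zero entry in row $(g,l)$ and column $(g',l')$. Hence $g\cdot P_i$ and $g'\cdot Q_j$ are adjacent. This shows that $L$ is a witness of type $t+s$.

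Since $M_{ii}=1$ for all $i$, the matrix $L$ differs from $M\otimes I$ in at most $r^2$ blocks, and in each of them by a matrix of rank $\eta|\Delta|$. We get
\begin{align*}
\rank L\leq\alpha r|\Delta|+r^2\eta|\Delta|.
\end{align*}
Dividing by the size $r|\Delta|$ gives the claim.
\end{proof}

The factor $r$ is very large. We can nevertheless iterate the lemma, because the constant $c$ in Lemma \ref{lembase} does not depend on $m$. So the number of steps can be fixed first, and each step can be made accurate enough for all later ones.

\begin{theorem}\label{thmlowrank}
Let $p$ be a prime, $0<\eps<\frac12$ and $\delta>0$. There is an $N_0$ such that for all $N\geq N_0$ and $1\leq d\leq(\frac12-\eps)N$, the graph $H_p(N,d)$ is fitted by a matrix over $\Z[1/p]$ with some block size $D$ and rank at most $\delta nD$. Here $n$ is the number of vertices of $H_p(N,d)$.
\end{theorem}

\begin{proof}
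Choose $K$ with $K/(2K+c)>\frac12-\eps$ and put $\delta_K=\delta$. For $j=K-1,\dots,0$ in this order, choose an integer $m_j\geq\max\{2,2/\delta_{j+1}\}$, let $r_j$ be the size of the witness of Lemma \ref{lembase} for $m=m_j$, and put $\delta_j=\delta_{j+1}/(2r_j)$. Let $s$ be a common multiple of the numbers $q^{m_j-1}$. By Lemmas \ref{lembase} and \ref{lemhom}, the graph $H_p(cs,s)$ has, for every $j$, a witness of type $s$, size $r_j$ and density $1/m_j$.

Let $N'=(2K+c)s$ and $d'=Ks$. We claim that $H_p(N',d')$ has a witness of type $js$ and density at most $\delta_j$ for $0\leq j\leq K$. For $j=0$, we take the zero matrix. If the claim holds for some $j<K$, then Lemma \ref{lemstep} gives a witness of type $(j+1)s$ and density at most
\begin{align*}
\frac1{m_j}+r_j\delta_j\leq\delta_{j+1}.
\end{align*}
This proves the claim. In particular, $H_p(N',d')$ has a witness of type $d'$ and density at most $\delta$.

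Since $d'/N'>\frac12-\eps$, we have $\lfloor N/N'\rfloor d'\geq(\frac12-\eps)N\geq d$ for all sufficiently large $N$. Lemma \ref{lemhom} then gives a witness of type $d$ and density at most $\delta$ for $H_p(N,d)$. The theorem follows from Lemma \ref{lemsym} (ii).
\end{proof}

\section{Combining different characteristics}\label{secnonlinear}

By Lemma \ref{lemcharp} and Theorem \ref{thmlowrank}, the complement of $H_p(N,d)$ has good linear codes in characteristic $p$ only. As in \cite{Alon,DFZ,LS}, we now put two primes into one instance.

\begin{theorem}\label{thmmain}
Let $K$ be a positive integer and $\kappa>0$. Put $N=(2K+1)j$ and $d=Kj$, and let $G$ be the complement of the disjoint union of $H_2(N,d)$ and $H_3(N,d)$. If the integer $j$ is sufficiently large, then
\begin{itemize}
\item[(i)] $\beta(G)\leq2+\frac1K$,
\item[(ii)] $\lambda_{\F}(G)>\kappa$ for every field $\F$,
\item[(iii)] every additive index code for $G$ has rate more than $\kappa$.
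\end{itemize}
\end{theorem}

\begin{proof}
For $p\in\{2,3\}$, let $G_p$ be the complement of $H_p(N,d)$. Then $G_2$ and $G_3$ are induced subgraphs of $G$, and every vertex of $G_2$ is adjacent to every vertex of $G_3$.

We start with (i). By Lemma \ref{lemcharp} and the proof of Lemma \ref{lemfit}, the graph $G_p$ has a code with messages in $\F_p^d$ and codewords in $\F_p^N$. Let $\Sigma=\{0,1\}^t$ and $a_p=\lceil t/(d\log_2p)\rceil$. Fix an injection $\Sigma\to(\F_p^d)^{a_p}$ and use the code $a_p$ times in parallel. This gives a code $\cE_p$ for $G_p$ with alphabet $\Sigma$ and at most
\begin{align*}
p^{Na_p}\leq 3^N\,2^{tN/d}
\end{align*}
codewords. Let $b=\max\{2^{Na_2},3^{Na_3}\}$, and identify the codewords of each of the two codes with distinct elements of $\Z/b\Z$. Given messages $x$ on $G_2$ and $x'$ on $G_3$, broadcast $\cE_2(x)+\cE_3(x')\in\Z/b\Z$. A receiver in $G_2$ knows all of $x'$. It can therefore recover $\cE_2(x)$ and decode its message. The same holds for the receivers in $G_3$. The rate of this code is at most $N/d+(N\log_23)/t$. Letting $t\to\infty$, we get $\beta(G)\leq N/d=2+\frac1K$.

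We have $d/N=\frac12-\frac1{4K+2}$. So for large $j$, Theorem \ref{thmlowrank} applies to $p=2$ and $p=3$ with $\delta=1/(2\kappa)$. Given a field $\F$, choose $p\in\{2,3\}$ different from its characteristic. There is a ring homomorphism $\Z[1/p]\to\F$, and Lemma \ref{lemfit} (i) yields
\begin{align*}
\lambda_{\F}(G)\geq\lambda_{\F}(G_p)\geq2\kappa.
\end{align*}
This proves (ii).

For (iii), let $\cE:\Sigma^{V(G)}\to\Omega$ be an additive code. For a prime $l$, let $\Sigma_l$ and $\Omega_l$ be the Sylow $l$-subgroups. If $\Sigma_l\neq0$, then $\cE$ restricts to an additive code $\Sigma_l^{V(G)}\to\Omega_l$. Restrict it further to $G_p$, where $p\in\{2,3\}$ is different from $l$. By Lemma \ref{lemfit} (ii), we have $\log|\Omega_l|\geq2\kappa\log|\Sigma_l|$. Summing over $l$ gives $\log|\Omega|\geq2\kappa\log|\Sigma|$.
\end{proof}

If we use a product instead of a disjoint union, we can prescribe the exceptional characteristics.

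\begin{theorem}\label{thmprimes}
Let $\mathcal{P}$ be a finite non-empty set of primes and $\eps>0$. There is a graph $H$, on $n$ vertices say, such that for every field $\F$
\begin{itemize}
\item[(i)] if $\chr\F\in\mathcal{P}$, then $\lambda_{\F}(\overline{H})<2+\eps$ and $\lambda_{\F}(H)>(\frac12-\eps)n$,
\item[(ii)] if $\chr\F\notin\mathcal{P}$, then $\lambda_{\F}(\overline{H})>1/\eps$ and $\lambda_{\F}(H)<\eps n$.
\end{itemize}
\end{theorem}

\begin{proof}
Take an integer $K>1/\eps$ and put $N=(2K+1)j$, $d=Kj$. Choose $j$ so large that Theorem \ref{thmlowrank} applies to all $p\in\mathcal{P}$ with $\delta=\eps/(2|\mathcal{P}|)$. The vertices of $H$ are the tuples $(P_p)_{p\in\mathcal{P}}$ of vertices $P_p$ of $H_p(N,d)$. Two tuples are adjacent if they are adjacent in every coordinate.

Let $\chr\F=p\in\mathcal{P}$. With the notation of Lemma \ref{lemcharp}, the blocks $S_{P_p}T_{Q_p}$ form a matrix over $\F_p$ that fits $\overline{H}$ and has rank at most $N$. Lemma \ref{lemfit} gives $\lambda_{\F}(\overline{H})\leq N/d$ and $\lambda_{\F}(H)\geq nd/N$, which proves (i).

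For (ii), let $M_p$ be the matrix of Theorem \ref{thmlowrank} for the prime $p$, and let $D_p$ be its block size. We view all these matrices over the principal ideal domain $\Z[1/p:p\in\mathcal{P}]$. The non-zero blocks of $I-M_p$ belong to adjacent pairs. Therefore
\begin{align*}
M=I-\bigotimes_{p\in\mathcal{P}}(I-M_p)
\end{align*}
fits $H$ with block size $D=\prod_pD_p$. Over $\mathbb{Q}$, it vanishes on $\bigotimes_p\ker M_p$. This space has codimension at most $|\mathcal{P}|\delta nD$, so $\rank M\leq\eps nD/2$. Now (ii) follows from Lemma \ref{lemfit} (i).
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] The constant $2$ in Theorem \ref{thmmain} is optimal. By \cite{BKL1}, the complement of a cycle of length $2k+1$ has broadcast rate $2+\frac1k$. So if $\beta(G)\leq2$, then $\overline{G}$ has no induced odd cycle and is bipartite. Then $G$ is covered by two cliques, and $\lambda_{\F}(G)\leq2$ for every field.
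\item[(ii)] The constant $\frac12$ in Theorem \ref{thmprimes} is optimal as well. If $\lambda_{\F}(H)<\eps n$ for one field, then all independent sets of $H$ have fewer than $\eps n$ vertices. A maximal matching thus misses fewer than $\eps n$ vertices. Broadcasting one sum for each matching edge and each remaining message separately gives rate at most $\frac12(1+\eps)n$ over every field.
\item[(iii)] The kernels of linear index codes for $H$ are exactly the linear storage codes on $H$, that is, the subspaces of $(\F^a)^{V(H)}$ in which each symbol is determined by the symbols of its neighbors, see \cite{Mazumdar}. The supremum of their rates is $1-\lambda_{\F}(H)/n$. For the graph of Theorem \ref{thmprimes}, this is less than $\frac12+\eps$ if $\chr\F\in\mathcal{P}$ and more than $1-\eps$ otherwise.
\item[(iv)] Because of the iteration in Theorem \ref{thmlowrank}, our bounds on the number of vertices are of tower type. We do not know whether a graph on $n$ vertices with bounded broadcast rate can have linear rate $n^{\Omega(1)}$ over every field.
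\end{itemize}
\end{remark}

\end{document}
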